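\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\setlist[enumerate]{label=(\roman*),itemsep=0pt}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\tmod}{{\tau_{\rm mod}}}
\newcommand{\smod}{{\sigma_{\rm mod}}}
\newcommand{\geo}{\partial_\infty}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of the Klein--Maskit combination theorem\\
for Anosov subgroups: Free products}
\author{Claude}
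\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey and Kapovich proved that two Anosov subgroups which play ping-pong on
antipodal compact sets of flags generate their free product, and that this
product is Anosov. We give a short proof. It consists of inserting a small
dilation in front of each letter of a reduced word and then collecting all the
dilations on the left.
\end{abstract}

By Klein's combination theorem, two Kleinian groups playing ping-pong on the
sphere at infinity generate a discrete copy of their free product. Maskit
extended this result and found conditions under which the product inherits
geometric finiteness from its factors; see \cite{Maskit}.

In higher rank, one replaces convex cocompact groups by \emph{Anosov
subgroups}, the sphere by a flag manifold, and disjointness by
\emph{antipodality}. Dey, Kapovich and Leeb \cite{DKL} combined Anosov subgroups
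after passing to finite index, and conjectured that a ping-pong hypothesis alone
suffices. Dey and Kapovich proved the conjecture in \cite{DK1} and went on to
amalgams and HNN extensions in \cite{DK2}. The obstacle is that a letter need not
contract the set on which it plays, so it is not clear that nested images of the
ping-pong sets shrink. In \cite{DK1} this is shown by contradiction, using the
limiting dynamics of irregular sequences on the full flag manifold and the
connectedness of stars. A boundary map is then constructed separately on two
kinds of boundary points.

We replace these arguments by one estimate. An antipodal pair of flags $(x,y)$
determines a flow $\phi^t_{x,y}$ which dilates about $x$. If a letter maps one
set well inside another, then it still does so when followed by a small dilation.
Dilations can be moved past letters, since
$g\phi^t_{x,y}=\phi^t_{gx,gy}\,g$, and for the right choice of pairs they add up
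to a single large dilation. So the image of a ping-pong set under a long word
survives a large dilation without leaving a fixed bounded region. It must
therefore be exponentially small, and this gives the Anosov property.

\medskip
Let $G$ be a noncompact real semisimple Lie group with finite center and let
$X=G/K$ be its symmetric space. As in \cite{DK1}, we assume that $G$ is
commensurable with the isometry group of $X$ and that the Tits building is thick;
thus $G$ preserves types. Fix a face $\tmod$ of the model chamber $\smod$,
invariant under the opposition involution, and put $\F={\rm Flag}(\tmod)$. Two
subsets of $\F$ are \emph{antipodal} if each point of one is antipodal to each
point of the other. Such subsets are disjoint.

\begin{maintheorem}[Combination Theorem, \cite{DK1}]\label{thm:main}
Let $\G_A,\G_B<G$ be $\tmod$-Anosov, and let $A,B\subset\F$ be antipodal compact
sets with nonempty interiors. Assume that
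\[
 \alpha B\subset\Int A\quad\text{and}\quad \beta A\subset\Int B
 \qquad\text{for all }\alpha\in\G_A\setminus\{1\},\ \beta\in\G_B\setminus\{1\}.
\]
Then the group $\G=\langle\G_A,\G_B\rangle$ has the following properties:
\begin{enumerate}
\item The natural map $\G_A*\G_B\to\G$ is an isomorphism.
\item $\G$ is $\tmod$-Anosov.
\item The $\tmod$-limit set of $\G$ lies in $A\cup B$.
\end{enumerate}
\end{maintheorem}

The idea of turning spare room into contraction by a slight dilation comes from
the fixed point theorem of Earle and Hamilton \cite{EH} for holomorphic maps. On
flag manifolds, the closest earlier result is due to Weisman \cite[\S7]{Weisman}.
He shows that nested domains shrink by comparing their Carath\'eodory-type
metrics, which Zimmer \cite{Zimmer} defined using cross-ratios in a linear
representation. Nested cones are also used to verify the Anosov property in
\cite{BPS,BDL}. Our dilations belong to $G$ and can be moved through the word,
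so we need neither an invariant metric nor a linear representation.

\subsubsection*{Organization of the paper}

Section~\ref{sec:prelim} contains definitions and two elementary lemmas. In
Section~\ref{sec:margins} we make room for the dilations, and in
Section~\ref{sec:regularity} we prove the main estimate.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:conclusion}. Apart from
basic Lie theory, the proof quotes only the standard characterization of Anosov
subgroups by linear growth (Theorem~\ref{thm:KLP}). Section~\ref{sec:consequences}
is not needed for the proof. It recovers the other main statements of \cite{DK1},
and shows that the harder direction of Theorem~\ref{thm:KLP} can be avoided.

\section{Preliminary notions and results}\label{sec:prelim}

We fix a $K$-invariant Riemannian metric on the compact connected manifold $\F$.
We write $d$ for its distance function and $N_r(Y)$ for the closed
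$r$-neighborhood of $Y$. The letter $C$ denotes a constant $\ge1$ which may change
from line to line. It depends only on the subgroups and compact sets under
discussion.

\subsection{Reduced words}

A \emph{letter} is a nontrivial element of $\G_A$ or $\G_B$. A word
$\g=\g_1\cdots\g_n$, $n\ge1$, is \emph{reduced} if its letters come alternately
from the two groups. Given such a word, let $Y_0,Y_1,Y_2,\dots$ be the sequence
$A,B,A,\dots$ if $\g_1\in\G_A$, and the sequence $B,A,B,\dots$ otherwise. The
ping-pong hypothesis gives
\begin{equation}\label{eq:pingpong}
 \g_i^{\pm1}Y_i\subset\Int Y_{i-1}\quad(1\le i\le n),
 \qquad\text{and hence}\qquad \g Y_n\subset\Int Y_0 .
\end{equation}

\subsection{Regular and Anosov subgroups}

Let $\mathfrak a^+\subset\mathfrak a$ be the closed Weyl chamber corresponding to
$\smod$, and let $\Theta$ be the set of simple roots which do not vanish
identically on $\tmod$. Put $\tau_+=\tmod$ and let $\tau_-\in\F$ be the opposite
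simplex in the model apartment. Given a Cartan decomposition $g=k_1e^vk_2$, with
$k_1,k_2\in K$ and $v\in\mathfrak a^+$, set
\[
 \gap(g)=\min_{\theta\in\Theta}\theta(v),\qquad
 g^+=k_1\tau_+,\qquad g^-=k_2^{-1}\tau_- .
\]
Since $\tmod$ is invariant under opposition, $\gap(g^{-1})=\gap(g)$. If
$\gap(g)>0$, then $g^\pm$ do not depend on the decomposition and
$g^-=(g^{-1})^+$. If $\gap(g)=0$, any choice will do.

A sequence $(g_n)$ \emph{flag-converges} to $\tau$ if $\gap(g_n)\to\infty$ and
$g_n^+\to\tau$. In that case $(gg_n)$ flag-converges to $g\tau$ for every
$g\in G$. A subgroup is \emph{$\tmod$-regular} if, for each $R$, only finitely
many of its elements have gap at most $R$. Its \emph{$\tmod$-limit set} is the set
of flag-limits of sequences of its elements. See \cite[\S4]{KLP1} for these
notions.

\begin{theorem}[Kapovich--Leeb--Porti]\label{thm:KLP}
A subgroup $\G<G$ is $\tmod$-Anosov if and only if it is finitely generated and
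there are constants $c,C>0$ such that
\[
 \gap(\g)\ge c|\g|-C\qquad\text{for all }\g\in\G,
\]
where $|\cdot|$ is the word length for a finite generating set.
\end{theorem}

The inequality says that $\G$ is uniformly regular and undistorted. See
\cite[Theorem~1.1 and Remark~1.2]{KLP1} and \cite[Corollary~1.6]{KLP2}, or
\cite{BPS} for another proof. In particular, Anosov subgroups are regular.

\subsection{Contraction}

Define $H\in\mathfrak a^+$ by $\theta(H)=1$ for $\theta\in\Theta$ and
$\theta(H)=0$ for the other simple roots. Let $\mathfrak n$ be the sum of the root
spaces $\mathfrak g_{-\lambda}$ with $\lambda(H)>0$, with a Euclidean norm making
them orthogonal. The Bruhat chart
\[
 u:\mathfrak n\to\F,\qquad u(\zeta)=\exp(\zeta)\tau_+,
\]
is a diffeomorphism onto the open dense set of flags antipodal to $\tau_-$. In
particular, it is bi-Lipschitz on every ball. In this chart $e^v$, for
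$v\in\mathfrak a^+$, acts by the linear map $\Ad(e^v)$, and
\begin{equation}\label{eq:norm}
 \bigl\|\Ad(e^v)|_{\mathfrak n}\bigr\|=e^{-\gap(e^v)}\le1 .
\end{equation}
Indeed, the roots $\lambda$ with $\lambda(H)>0$ are the sums of simple roots that
are roots and involve a member of $\Theta$, so the least value of $\lambda(v)$ is
attained on $\Theta$.

Estimates of the following kind are standard (compare \cite{Benoist,BPS}).

\begin{lemma}\label{lem:cartan}
Let $Y\subset\F$ be compact.
\begin{enumerate}
\item If $Z$ is a compact set antipodal to $Y$, then every $g\in G$ with
$g^-\in Z$ is $Ce^{-\gap(g)}$-Lipschitz on $Y$.
\item If $Y$ has nonempty interior, then every $g\in G$ satisfies
\[
 d(g^+,gY)\le Ce^{-\gap(g)}\qquad\text{and}\qquad
 \diam(gY)\ge C^{-1}e^{-\gap(g)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=k_1e^vk_2$, and recall that $k_1,k_2$ are isometries of $\F$.

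(i) The union of the sets $kY$, over all $k\in K$ with $k^{-1}\tau_-\in Z$, is
compact and antipodal to $\tau_-$. So it lies in $u(D)$ for some ball $D$ centered
at $0$. In particular $k_2Y\subset u(D)$. By \eqref{eq:norm}, $\Ad(e^v)$ maps $D$
into itself and is $e^{-\gap(g)}$-Lipschitz.

(ii) For each $k\in K$, the open set $k\Int Y$ meets the image of $u$. Hence it
contains the image of a closed ball of positive radius, and the same ball works
for all nearby $k$. As $K$ is compact, there are finitely many balls $D_j$ such
that each $kY$ contains some $u(D_j)$. Let $D$ be a ball centered at $0$
containing all of them. Then $gY\supset k_1u(E)$, where $E=\Ad(e^v)D_j$ for some
$j$. By \eqref{eq:norm}, $E$ lies in $e^{-\gap(g)}D\subset D$ and has diameter
$e^{-\gap(g)}\diam D_j$. Both inequalities follow, since $g^+=k_1u(0)$.
\end{proof}

\subsection{Dilations}

Every antipodal pair in $\F$ has the form $(x,y)=(h\tau_+,h\tau_-)$ with $h\in G$.
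Its \emph{dilation flow} is
\[
 \phi^t_{x,y}=he^{-tH}h^{-1},\qquad t\in\mathbf R .
\]
This does not depend on $h$, because the stabilizer of $(\tau_+,\tau_-)$
centralizes $H$. (The stabilizer fixes both ends of the geodesic $e^{tH}K$ in $X$,
so it moves this geodesic to parallel ones, and these have the same
transvections.) The flow fixes $x$, and by its definition
\begin{equation}\label{eq:equivariance}
 g\,\phi^t_{x,y}=\phi^t_{gx,gy}\,g\qquad\text{for all }g\in G .
\end{equation}

\begin{lemma}\label{lem:dilation}
Let $A,B,Y\subset\F$ be compact, with $A$ and $Y$ both antipodal to $B$. There are
constants $L,C$ such that, for all $(x,y)\in A\times B$ and $t\ge0$:
\begin{enumerate}
\item $d(\phi^t_{x,y}z,z)\le(e^{Lt}-1)\,d(x,z)$ for every $z\in\F$.
\item $\diam(\phi^{-t}_{x,y}Y)\le Ce^{-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h\mapsto(h\tau_+,h\tau_-)$ is open, so $A\times B$ is the image of a
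compact set $Q\subset G$.

(i) The vector field $V$ generating $\phi^t_{x,y}$ vanishes at $x$ and is induced
by an element of the compact set $-\Ad(Q)H$. Hence $|V(z)|\le L\,d(x,z)$ for all
$z$, with a uniform $L$. The length $s(t)$ of the trajectory of $z$ up to time $t$
thus satisfies $s'\le L(d(x,z)+s)$ and $s(0)=0$. Integrating gives
$s(t)\le(e^{Lt}-1)\,d(x,z)$.

(ii) The set $Q^{-1}Y$ is compact and antipodal to $\tau_-$. By
Lemma~\ref{lem:cartan}(i), its image under $e^{tH}$ has diameter at most
$Ce^{-t}$. The elements of $Q$ are uniformly Lipschitz on $\F$, and the claim
follows.
\end{proof}

\section{Margins}\label{sec:margins}

In this section and the next, $A$ and $B$ are as in Theorem~\ref{thm:main}, but
$\G_A$ and $\G_B$ need only be $\tmod$-regular. We give each letter $\sigma$ the
weight
\[
 \ell(\sigma)=1+\gap(\sigma).
\]
The sets $\alpha B$ may come arbitrarily close to the frontier of $A$. Thickening
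$A$ and $B$ produces a uniform margin.

\begin{lemma}\label{lem:margin}
For all small $\delta>0$, the sets $A'=N_{2\delta}(A)$ and $B'=N_{2\delta}(B)$ are
antipodal, and every letter $\alpha\in\G_A$ satisfies
\[
 \alpha B'\subset N_\delta(A),\qquad \diam(\alpha B')\le Ce^{-\ell(\alpha)} .
\]
The same holds with the roles of $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Antipodality is an open condition, so $N_r(A)$ and $N_r(B)$ are antipodal for some
$r>0$. We take $\delta\le r/2$. Since $\alpha^{-1}B\subset A$,
Lemma~\ref{lem:cartan}(ii) applied to $\alpha^{-1}$ gives
$d(\alpha^-,A)\le Ce^{-\gap(\alpha)}$. By regularity, $\alpha^-\in N_r(A)$ for all
but finitely many $\alpha$. By Lemma~\ref{lem:cartan}(i), these $\alpha$ are
$Ce^{-\ell(\alpha)}$-Lipschitz on $N_r(B)$. After enlarging $C$, so are the
finitely many others. This proves the diameter bound.

It also shows that, outside a finite set independent of $\delta$, the letters
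$\alpha$ are $\frac12$-Lipschitz on $N_r(B)$. For these,
$\alpha B'\subset N_\delta(\alpha B)\subset N_\delta(A)$. Each of the finitely many
remaining letters maps $B$ into $\Int A$, and so maps $B'$ into $A$ once $\delta$
is small.
\end{proof}

We fix such a $\delta$. The margin leaves room to dilate for a time proportional
to the weight.

\begin{lemma}\label{lem:letter}
There is $\e>0$ such that, for every letter $\alpha\in\G_A$ and all
$x\in\alpha B$, $y\in B$,
\[
 \phi^{\e\ell(\alpha)}_{x,y}\,\alpha B'\subset A' .
\]
The same holds with the roles of $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Take $L$ from Lemma~\ref{lem:dilation} and $C\ge1$ from Lemma~\ref{lem:margin},
and choose $\e>0$ with $CL\e\le\min(1,\delta)$. Write $\ell=\ell(\alpha)$. Since
$L\e\le1$, convexity of the exponential gives $e^{L\e\ell}-1\le L\e\,e^{\ell}$.
For $z\in\alpha B'$ we have $d(x,z)\le Ce^{-\ell}$, and therefore
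\[
 d(\phi^{\e\ell}_{x,y}z,z)\le L\e\,e^{\ell}\cdot Ce^{-\ell}\le\delta .
\]
As $z\in N_\delta(A)$, its image lies in $N_{2\delta}(A)=A'$.
\end{proof}

\section{Regularity}\label{sec:regularity}

The following estimate is the heart of the proof.

\begin{theorem}\label{thm:estimate}
Let $\g=\g_1\cdots\g_n$ be a reduced word and put $T=\e\sum_{i=1}^n\ell(\g_i)$.
Then
\[
 \diam(\g Y_n)\le Ce^{-T}\qquad\text{and}\qquad \gap(\g)\ge T-C,
\]
where $C$ does not depend on the word.
\end{theorem}

\begin{proof}
Pick any $x_n\in Y_n$ and $y_0\in Y_1$, and transport them through the word in
opposite directions:
\[
 x_{i-1}=\g_ix_i,\qquad y_i=\g_i^{-1}y_{i-1}\qquad(1\le i\le n).
\]
By \eqref{eq:pingpong}, $x_i\in Y_i$ and $y_i\in Y_{i+1}$ for $0\le i\le n$. So
each pair $(x_i,y_i)$ is antipodal; let $\phi_i^t$ be its dilation flow. Since
$\g_i$ sends $(x_i,y_i)$ to $(x_{i-1},y_{i-1})$, formula \eqref{eq:equivariance}
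gives $\g_i\phi_i^t=\phi_{i-1}^t\g_i$. With $t_i=\e\ell(\g_i)$, we obtain
\begin{equation}\label{eq:telescope}
 (\phi_0^{t_1}\g_1)(\phi_1^{t_2}\g_2)\cdots(\phi_{n-1}^{t_n}\g_n)=\phi_0^{T}\g .
\end{equation}

Let $Y_i'\in\{A',B'\}$ be the thickening of $Y_i$. We have $x_{i-1}\in\g_iY_i$ and
$y_{i-1}\in Y_i$, so by Lemma~\ref{lem:letter} the $i$-th factor in
\eqref{eq:telescope} maps $Y_i'$ into $Y_{i-1}'$. Hence $\phi_0^T\g$ maps $Y_n'$
into $Y_0'$, and
\[
 \g Y_n\subset\phi_0^{-T}Y_0' .
\]
Here $(x_0,y_0)\in Y_0\times Y_1$, and $Y_0'$ is antipodal to $Y_1$.
Lemma~\ref{lem:dilation}(ii) now gives the first inequality. The second follows
from it, because $\diam(\g Y_n)\ge C^{-1}e^{-\gap(\g)}$ by
Lemma~\ref{lem:cartan}(ii).
\end{proof}

\section{Conclusion of the proof of Theorem \ref*{thm:main}}\label{sec:conclusion}

(i) This is Klein's argument. If a reduced word were trivial in $G$, then
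\eqref{eq:pingpong} would give $Y_n\subset\Int Y_0$. Since $A$ and $B$ are
disjoint, this forces $Y_n=Y_0$. Then $Y_0$ is a nonempty proper subset of $\F$
which is open and closed, contradicting connectedness.

\smallskip
(ii) Generate $\G$ by the union of finite symmetric generating sets of $\G_A$ and
$\G_B$. By (i), a reduced word has length $|\g|=\sum|\g_i|$.
Theorem~\ref{thm:KLP}, applied to $\G_A$ and $\G_B$, gives $c>0$ such that
$\ell(\sigma)\ge c|\sigma|$ for every letter $\sigma$. Put $\kappa=c\e$. By
Theorem~\ref{thm:estimate},
\begin{equation}\label{eq:linear}
 \diam(\g Y_n)\le Ce^{-\kappa|\g|}\qquad\text{and}\qquad
 \gap(\g)\ge\kappa|\g|-C .
\end{equation}
So $\G$ is $\tmod$-Anosov by Theorem~\ref{thm:KLP}.

\smallskip
(iii) Since $\g Y_n\subset Y_0$, Lemma~\ref{lem:cartan}(ii) gives
\begin{equation}\label{eq:attractor}
 d(\g^+,Y_0)\le Ce^{-\gap(\g)} .
\end{equation}
Every flag-limit of elements of $\G$ therefore lies in the closed set $A\cup B$.
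\qed

\section{Consequences}\label{sec:consequences}

\subsection{Regular subgroups}

Theorem~\ref{thm:estimate} contains the regularity theorem and the lemma on nested
intersections of \cite[\S3]{DK1}, with a rate.

\begin{corollary}
If $\G_A$ and $\G_B$ in Theorem~\ref{thm:main} are only $\tmod$-regular, then $\G$
is $\tmod$-regular, and $\diam(\g Y_n)\le Ce^{-\e n}$ for every reduced word $\g$
with $n$ letters.
\end{corollary}

\begin{proof}
Every letter has weight at least $1$, and only finitely many letters have weight
below a given bound. Hence $T\ge\e n$, and only finitely many reduced words have
$T$ below a given bound.
\end{proof}

\subsection{Boundary embedding}

The working definition in \cite{DK1} is that of an \emph{asymptotically embedded}
subgroup. This is a regular, word-hyperbolic subgroup $\G$ with an equivariant
homeomorphism $\xi$ from $\geo\G$ onto its limit set, such that distinct points
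have antipodal images and every sequence converging to $\eta\in\geo\G$
flag-converges to $\xi(\eta)$. We check this definition directly from
\eqref{eq:linear} and \eqref{eq:attractor}. Thus the ``if'' direction of
Theorem~\ref{thm:KLP}, which rests on the higher rank Morse lemma, can be left out
of the proof.

The group $\G$ is regular by \eqref{eq:linear}. It is hyperbolic, being a free
product of hyperbolic groups.

\smallskip
\emph{The map $\xi$.} We use Floyd's summation argument \cite{Floyd}; compare
\cite{GGKW}. Let $s$ be a generator. Apply Lemma~\ref{lem:cartan}(ii) to $\g$ and
$Y_n$, and to $\g s$ and $s^{-1}Y_n$. It shows that $\g^+$ and $(\g s)^+$ both lie
within $Ce^{-\kappa|\g|}$ of $\g Y_n$. By \eqref{eq:linear},
\[
 d(\g^+,(\g s)^+)\le Ce^{-\kappa|\g|} .
\]
Consider a geodesic from $\g$ to $\hat\g$ in the Cayley graph, at distance $R$ from
$1$. A vertex $j$ steps away from a closest vertex has length at least
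$\max(R,j-R)\ge(R+j)/3$. Summing over the edges gives
$d(\g^+,\hat\g^+)\le Ce^{-\kappa R/3}$. Since $R$ is at least the Gromov product of
$\g$ and $\hat\g$, the map $\g\mapsto\g^+$ extends continuously to a map
$\xi:\geo\G\to\F$. Its values are exactly the flag-limits of sequences in $\G$. In
particular, $\xi$ is equivariant, maps onto the limit set, and extends the boundary
maps of $\G_A$ and $\G_B$.

\smallskip
\emph{Antipodality.} Let $g_m\to\eta$ and $\hat g_m\to\hat\eta$ be sequences in $\G$
with distinct limits in $\geo\G$. We are free to pass to subsequences, and to
multiply both sequences on the left by a fixed element of $\G$. The longest common
initial subword of the reduced words $g_m$ and $\hat g_m$ has bounded length, so we
may assume that it is empty. The first letters $\sigma_m$ and $\hat\sigma_m$ are
then distinct.

If they lie in different factors for infinitely many $m$, then
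\eqref{eq:attractor} places one of $\xi(\eta),\xi(\hat\eta)$ in $A$ and the other in
$B$, so they are antipodal. Otherwise we may assume that both always lie in, say,
$\G_A$. If $(\sigma_m)$ or $(\hat\sigma_m)$ takes a value $\sigma$ infinitely
often, then multiplication by $\sigma^{-1}$ brings us back to the previous case. If
not, then $\sigma_m\to\eta$ and $\hat\sigma_m\to\hat\eta$. So $\eta$ and $\hat\eta$
are distinct points of $\geo\G_A$, and their images are antipodal because $\G_A$ is
asymptotically embedded.

In particular $\xi$ is injective. As $\geo\G$ is compact, $\xi$ is a homeomorphism
onto the limit set. \qed

\end{document}
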